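# Submanifolds of low codimension in classical symmetric spaces: isotopy rigidity and non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann, Quast and Zarei studied submanifolds of classical symmetric spaces that satisfy the Guijarro–Wilhelm condition and have codimension at most $d_P/2-4$. Assuming that the submanifold has the homotopy type of a symmetric space, they determined its Cartan type up to sphere factors. We make no topological assumption. In Grassmannians of rank at least two and sufficiently large dimension, we show that such a submanifold is isotopic to a standard sub-Grassmannian. This holds up to codimension $(1-o(1))d_P$, which is asymptotically optimal. In the seven other classical families we show that, apart from finitely many ambient spaces, no such submanifold exists.

## 1. Introduction

Let $P$ be an irreducible simply connected compact symmetric space of rank at least two, with dimension $N$ and Einstein constant $\rho$. We write $\mathrm{Ric}_k\ge\delta$ if $\sum_{i=1}^k\sec(v,w_i)\ge\delta$ for all orthonormal $v,w_1,\dots,w_k$. Let $k=k_P$ be the least integer with $\mathrm{Ric}_k>0$. Then $d=d_P=N-k$ is the least rank of a Jacobi operator $R_v$, $v\neq0$. These numbers are computed in [AQZ] and [DGM].

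Throughout, $Q\to P$ is a closed connected immersed submanifold of codimension $c\ge1$, and $S_v$ is its shape operator for a unit normal $v$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm. The Guijarro–Wilhelm condition is:

> **(∗)** There are $\delta>0$ and $r\ge0$ such that $\mathrm{Ric}_k\ge\delta$, the focal radius of $Q$ exceeds $r$, and for all unit normals $v$ and all tangent $k$-planes $W$,
> $$|\operatorname{tr}S_v|_W|\le\omega:=\sqrt{\delta k}\,\tan\big(r\sqrt{\delta/k}\big).$$

### Previous results

Guijarro and Wilhelm [GW] extended Wilking's connectivity principle [W] to embedded submanifolds satisfying (∗). Amann, Quast and Zarei deduced the following, which is the strongest classification under (∗) that I know of.

**Theorem** ([AQZ, Theorem A], in rank at least two). *Let $P$ be classical. Let $Q$ be embedded and satisfy (∗) with $r<\pi/2$, and let $c\le d/2-4$. Assume that $Q$ is homotopy equivalent to a symmetric space of compact type. Then $Q$ is homotopy equivalent to a space of the Cartan type of $P$, possibly multiplied by spheres of dimension at least $10$. If $P$ is a real Grassmannian of $2$-planes, the first factor may instead be a complex projective space.*

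They prove the same statement with homotopy equivalence replaced throughout by homeomorphism, diffeomorphism or isometry.

More is known for totally geodesic submanifolds. Berndt and Olmos [BO] determined their least codimension, the *index* of $P$. Klein [K] classified them in the Grassmannians of rank two. Kollross and Rodríguez-Vázquez [KR] classified the maximal ones in exceptional spaces. These results do not apply when $S_v\ne0$.

### New results

Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\beta=\dim_{\mathbb R}\mathbb K$. Let $\mathrm{Gr}_p(\mathbb K^{p+q})$ be the Grassmannian of $p$-planes, oriented if $\mathbb K=\mathbb R$, with the quotient metric of the Stiefel manifold. For $2\le p\le q$ and $q\ge4$ it has $d=\beta(p+q-1)-1$.

**Theorem A.** *There is an absolute constant $a>0$ with the following property. Let $P=\mathrm{Gr}_p(\mathbb K^{p+q})$ with $2\le p\le q^a$. If $Q$ satisfies (∗) and*
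$$c\le(1-q^{-a})\,d,$$
*then $c=\beta pj$ for an integer $j$, and $Q$ is embedded and smoothly isotopic to the standard $\mathrm{Gr}_p(\mathbb K^{p+q-j})\subset P$.*

In each rank $p\ge2$ this covers all but finitely many irreducible $P$. For these spaces it removes the topological hypothesis of [AQZ], excludes the sphere factors and the projective alternative, determines the embedding up to isotopy, and asymptotically doubles the range of codimensions.

The range is asymptotically optimal. The totally geodesic $\mathrm{Gr}_{p-1}(\mathbb K^{p+q-1})$ has codimension $\beta q\le d$, and it violates the conclusion whenever $p\nmid q$.

Theorem A follows from a result with a much weaker hypothesis than (∗).

**Theorem B.** *There is an absolute constant $C_0$ with the following property. Let $2\le p\le L$, $q\ge L^{C_0}$ and $P=\mathrm{Gr}_p(\mathbb K^{p+q})$. Suppose that for all unit normals $v$,*
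$$c\le(1-1/L)\,d,\qquad\|S_v\|\le L,\qquad|S_v|^2\le L^{-C_0}q.$$
*Then the conclusion of Theorem A holds.*

For the classical spaces that are not Grassmannians we prove non-existence.

**Theorem C.** *For all sufficiently large $n$, no $Q$ satisfying (∗) has codimension in the range given in the third column.*

| $P$ | range in [AQZ] | no $Q$ exists for | index [BO] |
|---|---|---|---|
| $SU(n)/SO(n)$ | $c\le(n-9)/2$ | $c\le0.56n-1$ | $n-1$ |
| $SU(n)$ | $c\le n-5$ | $c\le1.56n-2$ | $2n-2$ |
| $SU(2n)/Sp(n)$ | $c\le2n-6$ | $c\le3.56n-4$ | $4n-4$ |
| $Sp(n)/U(n)$ | $c\le n-5$ | $c\le1.56n-1$ | $2n-2$ |
| $Sp(n)$ | $c\le2n-5$ | $c\le3.56n-2$ | $4n-4$ |
| $Spin(n)$ | $c\le n-6$ | $c\le n-6$ | $n-1$ |
| $SO(2n)/U(n)$ | $c\le2n-8$ | $c\le2n-8$ | $2n-2$ |

Thus case 4 of [AQZ, Theorem A] can occur for only finitely many $P$.

**Scope.** The constants $a$ and $C_0$ and the threshold for $n$ are not computed. Spaces of rank one and Grassmannians with $p>q^a$ are not treated.

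**Methods.** For Theorem B we move two nearby points of a cone over $Q$ by the same random steps until they almost coincide. This is a quantitative relative of Frankel's intersection argument [F] and of synchronous coupling in probability. Each step is controlled by second-order concentration on the sphere, in the spirit of [BCG]. For Theorem C we integrate the Codazzi equation, in the tradition of Simons [S], and use a counting inequality reminiscent of Lu's work on commutators [Lu].

## 2. Consequences of (∗)

**Lemma 1.** *If the focal radius exceeds $r>0$, then for unit normal $v$ and unit tangent $X$,*
$$\|R_v\|\le\frac{\pi^2}{r^2},\qquad r^2\le\frac{\pi^2N}{\rho},\qquad|\langle S_vX,X\rangle|\le\frac1r-\frac r3\sec(v,X).$$

*Proof.* The index form is nonnegative on the normal geodesics of length $r$ in the directions $\pm v$, and the curvature is parallel. Testing on $\sin(\pi t/r)Y$, for any parallel field $Y$, gives the first inequality. The second follows because $\operatorname{tr}R_v=\rho$. Testing on $(1-t/r)X$ gives the third. ∎

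**Lemma 2.** *Assume (∗) and $c<d$. Put $m=\min(k,d-c)$. Then*
$$|\operatorname{tr}S_v|\le\frac{N\omega}{k},\qquad\|S_v\|\le3\omega,\qquad|S_v|^2\le\max\Big\{\frac{N\omega^2}{m^2},\,2\omega\|S_v\|\Big\}+\frac{8\omega^2}{m}+\frac{N\omega^2}{k^2}.$$

*Proof.* Let $\lambda_1\ge\dots\ge\lambda_\ell$ be the eigenvalues, where $\ell=k+d-c$, and let $\bar\lambda$ be their mean. Applying (∗) to the top $k$ and the bottom $k$ eigenvalues gives
$$|\bar\lambda|\le\omega/k,\qquad\sum_{i\le m}(\lambda_i-\lambda_{\ell+1-i})\le2\omega.$$
The first two claims follow.

Write $[\lambda_{\ell+1-m},\lambda_m]=[z-h,z+h]$ and $y_i=(|\lambda_i-z|-h)_+$. Then $0\le h\le\omega/m$ and $\sum y_i\le2(\omega-mh)$. Also $|z-\bar\lambda|\le h+2\omega/\ell$, so $|z|+h\le4\omega/m$. Since $(\lambda_i-z)^2\le h^2+y_i(|\lambda_i-z|+h)$,
$$|S_v|^2\le\sum(\lambda_i-z)^2+\ell\bar\lambda^2\le Nh^2+2(\omega-mh)\|S_v\|+\frac{8\omega^2}m+\frac{N\omega^2}{k^2}.$$
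The right side is convex in $h$, so it is largest at $h=0$ or $h=\omega/m$. ∎

**Theorem B implies Theorem A.** If $a$ is small, then $q$ is large. We have $\sec\le4$, $\rho\ge q$ and $k\ge\max(q,N/3)$. Some unit vector has $k-1$ orthogonal flat directions, so $\delta\le4$.

By Lemma 1, $r=O(\sqrt p)$. Hence $r\sqrt{\delta/k}=O(q^{-1/2})$ and $\omega=O(\sqrt p)$. Moreover $m\ge q^{1-a}$.

By Lemma 2 and $q^a\ge2$, the numbers $p$, $d/(d-c)$, $\|S_v\|$ and $|S_v|^2$ are all at most $L:=q^{Ca}$, where $C$ is absolute. Choose $a$ so small that $L^{C_0+1}\le q$. Then Theorem B applies. ∎

## 3. Proof of Theorem B

Put $n=p+q$ and $\varepsilon=L^{-C_0}$, so that $1/q\le\varepsilon$. In this section $x\lesssim y$ means $x\le L^Cy$ with an absolute constant $C$ independent of $C_0$. We choose $C_0$ last. A quantity that is $\lesssim$ a fixed positive power of $\varepsilon$ can therefore be made smaller than any prescribed power of $1/L$. Note that
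$$c\le8q,\qquad\beta n-c\ge q/L.\tag{1}$$
We will use the following consequence of Taylor's formula:
$$\|Dg(0)\|\le\frac2h\sup_{|u|\le h}|g(u)|+h\sup_{|u|\le h}\|D^2g(u)\|.\tag{2}$$

### 3.1. The cone over $Q$

Let $\mathbb M=\mathbb K^{n\times p}$, with inner product $\operatorname{Re}\operatorname{tr}A^*B$, and let $\mathrm{St}=\{A:A^*A=I\}$. The matrices of rank $p$ form a principal bundle over $P$, whose group is the identity component of $GL_p(\mathbb K)$. Its pullback $\hat Q$ to $Q$ is immersed in $\mathbb M$ with codimension $c$. We denote points of $\hat Q$ by their images.

At $A\in\hat Q$, let $T_A$ be the tangent space, and let $\tau_A$ and $\Pi_A$ be the tangential and normal projections. Then $A\in T_A$, and $T_{Ag}=T_Ag$ for $g$ in the structure group. In particular, multiplying $A$ by a positive number does not change $\Pi_A$.

**Lemma 3.** *There is $t\in(0,1/100)$ with $1/t\lesssim1$ such that the following holds. If $A\in\hat Q$ has singular values in $[1/2,2]$, then a neighbourhood $\mathcal G_A$ of $A$ in $\hat Q$ is a graph*
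$$\{A+u+F(u):u\in T_A,\ |u|<10t\},\qquad F(u)\perp T_A.$$
*Here $F(0)=0$, $DF(0)=0$, $\|DF\|\le1$ and $\|D^2F\|\lesssim1$. For every unit normal $v$ at $A$,*
$$|D^2\langle F,v\rangle|^2\lesssim\varepsilon q.$$

*Proof.* First let $A\in\mathrm{St}$. On $\{X:A^*X=0\}$, the map $X\mapsto\operatorname{span}(A+X)$ is a chart of $P$. Its Christoffel symbols vanish at $0$, because the geodesic symmetry is $X\mapsto-X$.

In this chart the span of $A+A\xi+X$ has coordinate $X(I+\xi)^{-1}=X-X\xi+\cdots$. So the normal space of $\hat Q$ at $A$ is that of $Q$, and the second fundamental form is
$$\hat S_v(A\xi+X,A\xi+X)=\langle S_vX,X\rangle+2\langle v,X\xi\rangle.$$
The last form has norm at most $1$ and rank at most $2\beta p^2$. Thus $\|\hat S_v\|\lesssim1$ and $|\hat S_v|^2\lesssim\varepsilon q$.

Right multiplication by a matrix with singular values in $[1/4,4]$ changes these bounds by absolute factors. They therefore hold on the compact part of $\hat Q$ where the singular values lie in $[1/4,4]$.

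For a graph, $D^2\langle F,v\rangle$ is the pullback of the second fundamental form in the normal direction $v-\nabla\langle F,v\rangle$. This gives both Hessian bounds as long as $\|DF\|\le1$. Integrating along rays shows that the graph continues, with $\|DF\|\le1$, over a ball whose inverse radius is $\lesssim1$. ∎

The set $\mathcal G_A$ contains the open intrinsic ball of radius $10t$ about $A$. For $A'\in\mathcal G_A$,
$$\operatorname{dist}_{\hat Q}(A,A')\le\sqrt2\,|A'-A|,\qquad\|\Pi_{A'}-\Pi_A\|\lesssim|A'-A|,\qquad|\Pi_A(A'-A)|\lesssim|A'-A|^2.\tag{3}$$

### 3.2. One random step

**Lemma 4.** *Let $A$ and $F$ be as in Lemma 3. Let $Y\subset\mathbb M$ be a real subspace with $q\lesssim\dim Y$, and let $\theta$ be uniformly distributed on its unit sphere. Put*
$$A^+=A+t\tau_A\theta+F(t\tau_A\theta)\in\mathcal G_A.$$
*Then for each unit normal $v$ at $A$,*
$$\mathbb E|\tau_{A^+}v|^2+q^{-1}\,\mathbb E|\Pi_{A^+}-\Pi_A|^2+\mathbb E|F(t\tau_A\theta)|^2\lesssim\varepsilon^{1/2}.$$

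*Proof.* Put $y=\dim Y$, $\tilde F=F\circ\tau_A$ and $f=\langle\tilde F,v\rangle$. The Laplacian along $Y$ satisfies $|\Delta_Yf|\le\sqrt y\,|D^2f|\lesssim y\,\varepsilon^{1/2}$. By the divergence theorem, the function $g(u)=\mathbb Ef(u+t\theta)-f(u)$ satisfies
$$|g(u)|\le\frac{t^2}{2y}\sup|\Delta_Yf|\lesssim\varepsilon^{1/2}\qquad(|u|\le t).\tag{4}$$
Also $\|D^2g\|\lesssim1$. So (2), with $h=\varepsilon^{1/4}$, gives $|\mathbb E\nabla f(t\theta)|=|\nabla g(0)|\lesssim\varepsilon^{1/4}$.

By the Poincaré inequality on the sphere, the variance of $\nabla f(t\theta)$ is at most $t^2\sup|D^2f|^2/(y-1)\lesssim\varepsilon$. Hence
$$\mathbb E|\nabla f(t\theta)|^2\lesssim\varepsilon^{1/2}.\tag{5}$$
The vector $v-\nabla f(t\theta)$ is normal at $A^+$, which gives the first bound. The second follows from $|\Pi_{A^+}-\Pi_A|^2=2\sum_v|\tau_{A^+}v|^2$, where $v$ runs over an orthonormal basis of normals at $A$, and from $c\le8q$.

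Summing (5) over the same basis gives $\mathbb E|D\tilde F(t\theta)|^2\lesssim q\,\varepsilon^{1/2}$. By the Poincaré inequality, the variance of $\tilde F(t\theta)$ is $\lesssim\varepsilon^{1/2}$. Its mean has norm $\lesssim\varepsilon^{1/2}$, because (4) holds at $u=0$ for every unit normal $v$. ∎

### 3.3. Moving two points together

Call $Y\subset\mathbb M$ *balanced* if $Y=Y_1\oplus\dots\oplus Y_p$, where $Y_i\subset\{xe_i^*:x\in\mathbb K^n\}$ for some orthonormal basis $(e_i)$ of $\mathbb K^p$, and the $Y_i$ are real subspaces of a common dimension at least $q/(2L)$.

Let $\theta=\sum x_ie_i^*$ be uniform on the unit sphere of a balanced subspace. The directions of the $x_i$ are independent and uniform in subspaces of dimension at least $q/(2L)$. Each $|x_i|^2$ has mean $1/p$ and variance $O(1/\dim Y)$. Hence, for any fixed $A$ with $\|A\|\le2$,
$$\mathbb E|A^*\theta|^2+\mathbb E|\theta^*\theta-I/p|^2\lesssim1/q.\tag{6}$$

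**Proposition 5.** *Let $\gamma\in\{\varepsilon^{1/4},\varepsilon^{1/12}\}$. Let $A\in\hat Q\cap\mathrm{St}$ and $A'\in\mathcal G_A$ with $|A'-A|\le t$. Suppose that for some balanced $Y$, the restrictions of $\Pi_A$ and $\Pi_{A'}$ to $Y$ have Hilbert–Schmidt norm $\lesssim\gamma\sqrt q$. Then*
$$|\Pi_A-\Pi_{A'}|\lesssim\gamma^{1/3}\sqrt q,\qquad|\Pi_AA'|\lesssim\gamma^{1/3}.$$

*Proof.* Put $\lambda=(1+t^2/p)^{-1/2}$, and let $J$ be the least integer with $\lambda^J\le\gamma^{1/2}$. Then $J\lesssim\log(1/\gamma)$, so $J^2\gamma\lesssim\gamma^{5/6}$.

Fix a unit normal $v$ at $A$. Starting from $(A_0,A_0')=(A,A')$, we construct $A_i,A_i'\in\hat Q$ for $i\le J$ such that, with constants independent of $i$:

- (a) $|\Pi_{A_i}-\Pi_A|+|\Pi_{A_i'}-\Pi_{A'}|\lesssim i\gamma\sqrt q$ and $|\tau_{A_i}v|\lesssim i\gamma$;
- (b) $|A_i'-A_i-\lambda^i(A'-A)|+|A_i^*A_i-I|\lesssim i^2\gamma$;
- (c) $A_i'\in\mathcal G_{A_i}$.

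Suppose the $i$-th pair is given. By (b), Lemma 4 applies at both points. Use the same $\theta\in Y$ at both, and at $A_i$ use the normal direction $\Pi_{A_i}v$. By (a) and the hypothesis,
$$\mathbb E|\Pi_{A_i}\theta|^2+\mathbb E|\Pi_{A_i'}\theta|^2\lesssim(i+1)^2\gamma^2.$$
By Markov's inequality, some single $\theta$ satisfies this bound, (6) and the bounds of Lemma 4 without the expectations, at the cost of an absolute factor. For this $\theta$,
$$|A_i^+-A_i-t\theta|+|(A_i')^+-A_i'-t\theta|\lesssim(i+1)\gamma.$$
Set $A_{i+1}=\lambda A_i^+$ and $A'_{i+1}=\lambda(A_i')^+$.

The quantities in (a) increase by $\lesssim\gamma\sqrt q$ and $\lesssim\gamma$, with constants coming from Lemma 4 alone. Since $\lambda^2(1+t^2/p)=1$, those in (b) increase by $\lesssim(i+1)\gamma$, with a constant independent of the one in (b). This proves (a) and (b).

Each of the intrinsic distances from $A_i^+$ to $A_i$, from $A_i$ to $A_i'$, and from $A_i'$ to $(A_i')^+$ is at most $2t$. So $\operatorname{dist}_{\hat Q}(A_{i+1},A'_{i+1})\le6t$, which proves (c).

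At the last step, $|A_J'-A_J|\lesssim\gamma^{1/2}$. The projections have rank at most $8q$, so (3) gives $|\Pi_{A_J}-\Pi_{A_J'}|\lesssim\gamma^{1/2}\sqrt q$. Together with (a), this proves the first claim.

By (3) and (a), $|\langle v,A_J'-A_J\rangle|\lesssim J\gamma$. Then (b) gives $\lambda^J|\langle v,A'-A\rangle|\lesssim\gamma^{5/6}$. Since $\lambda^J\ge\gamma^{1/2}/2$ and $\langle v,A\rangle=0$, and $v$ was arbitrary, the second claim follows. ∎

### 3.4. The normal spaces are almost constant

For a $\mathbb K$-subspace $U\subset\mathbb K^n$, let $U^p\subset\mathbb M$ be the space of matrices with columns in $U$, and let $\Pi^U$ be the projection onto it. For a unit vector $e\in\mathbb K^p$ put $g_e=I+\frac t4ee^*$. If $A\in\hat Q\cap\mathrm{St}$, then $A$ is joined to $Ag_e$ by a segment in $\hat Q$ of length $t/4$.

**Lemma 6.** *Let $A\in\hat Q\cap\mathrm{St}$, and use either the operator norm or the Hilbert–Schmidt norm. If $\Pi_A-\Pi_{Ag_e}$ has norm at most $\alpha$ for every $e$, then $\Pi_A-\Pi^U$ has norm $\lesssim\alpha$ for some $U$.*

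*Proof.* Let $\mathsf R_\xi$ be right multiplication by $\xi$. Since $\Pi_{Ag_e}\mathsf R_{g_e}\tau_A=0$,
$$\tfrac t4\,\Pi_A\mathsf R_{ee^*}\tau_A=(\Pi_A-\Pi_{Ag_e})\mathsf R_{g_e}\tau_A.$$
As $\mathsf R_{ee^*}$ is symmetric, the commutator $[\Pi_A,\mathsf R_{ee^*}]$ has norm $\lesssim\alpha$.

Because $p\ge2$, we may use the following identities for $i\ne j$ and $z\in\mathbb K$:
$$zE_{ij}=E_{ii}(zE_{ij}+\bar zE_{ji}),\qquad zE_{ii}=zE_{ij}(E_{ij}+E_{ji}).$$
They express every unitary $\xi$ as a real combination of $\lesssim1$ products of at most three matrices $ee^*$, with coefficients $\lesssim1$. So $[\Pi_A,\mathsf R_\xi]$ has norm $\lesssim\alpha$ for all $\xi\in U(p,\mathbb K)$.

The average $\bar\Pi$ of $\mathsf R_\xi\Pi_A\mathsf R_\xi^{-1}$ over this group is therefore within $\lesssim\alpha$ of $\Pi_A$. Its spectral projection for $[1/2,1]$ is an orthogonal projection nearest to $\bar\Pi$ in either norm, so it is also within $\lesssim\alpha$ of $\Pi_A$. Its image is invariant under $U(p,\mathbb K)$, whose real span is $\mathbb K^{p\times p}$. Hence the image has the form $U^p$. ∎

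**Step 1: each normal space is close to some $U^p$ in Hilbert–Schmidt norm.** Let $A\in\hat Q\cap\mathrm{St}$, and extend $e$ to an orthonormal basis $(e_i)$. By (1), each space $T_A\cap\{xe_i^*\}$ has dimension at least $q/L$. Right multiplication by $g_e$ acts on it as a real scalar, so it also lies in $T_{Ag_e}$.

Thus $T_A\cap T_{Ag_e}$ contains a balanced subspace. Proposition 5 with $\gamma=\varepsilon^{1/4}$ and Lemma 6 give a subspace $U_A$ with
$$|\Pi_A-\Pi^{U_A}|\lesssim\varepsilon^{1/12}\sqrt q.\tag{7}$$
The ranks of two orthogonal projections differ by at most their squared Hilbert–Schmidt distance. So $\beta p\dim_{\mathbb K}U_A\le c+q/(2L)$.

**Step 2: nearby normal spaces are close in operator norm.** Let $A'\in\mathcal G_A$ with $|A'-A|\le t$. Write $A'=A''g$, with $A''\in\hat Q\cap\mathrm{St}$ and $g$ positive Hermitian. Put $V=(U_A+U_{A''})^\perp$. By (1) and $p\ge2$,
$$\dim_{\mathbb R}V\ge\beta n-\frac2p\Big(c+\frac q{2L}\Big)\ge\frac q{2L}.$$
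So $Y=V^p$ is balanced. By (7), $\Pi_A$ and $\Pi_{A''}$ have Hilbert–Schmidt norm $\lesssim\varepsilon^{1/12}\sqrt q$ on $Y$. The same holds for $\Pi_{A'}=\Pi_{A'}\mathsf R_g\Pi_{A''}\mathsf R_g^{-1}$, because $Yg=Y$.

Proposition 5 with $\gamma=\varepsilon^{1/12}$ now gives $|\Pi_AA'|\lesssim\varepsilon^{1/36}$. Hence $|F|\lesssim\varepsilon^{1/36}$ on the ball of radius $t/2$.

Put $\zeta=\varepsilon^{1/72}$. By (2) with $h=\zeta$, we have $\|DF\|\lesssim\zeta$ on the closed ball of radius $t/4$. Therefore
$$\|\Pi_A-\Pi_{A'}\|\lesssim\zeta\quad\text{whenever }A\in\hat Q\cap\mathrm{St}\text{ and }\operatorname{dist}_{\hat Q}(A,A')\le t/4.\tag{8}$$

**Step 3: projection to a sub-Grassmannian.** Fix $x_0\in Q$ and $A_0\in\hat Q\cap\mathrm{St}$ over it. By (8) and Lemma 6 there is $U$ with $\|\Pi_{A_0}-\Pi^U\|\lesssim\zeta$. The two ranks then agree, so $c=\beta pj$ with $j=\dim_{\mathbb K}U\le n/2$.

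Let $\mathcal B\subset Q$ be the intrinsic ball of radius $6\sqrt p$ about $x_0$. A minimizing geodesic from $x_0$ in $\mathcal B$ lifts horizontally to a path of the same length in $\hat Q\cap\mathrm{St}$ starting at $A_0$. Apply (8) along this path, a number of times that is $\lesssim1$. At each of its points $A$ we obtain
$$\|\Pi_A-\Pi^U\|\lesssim\zeta,\qquad\text{hence}\qquad|\Pi^UA|\lesssim\zeta\quad\text{and}\quad|\Pi^UX|\lesssim\zeta|X|\ \text{ for }X\in T_A.\tag{9}$$

So $\mathcal B$ maps into the open set $\mathcal O\subset P$ of planes that meet $U$ trivially. Orthogonal projection onto $U^\perp$ makes $\mathcal O$ a vector bundle over $Q_0=\mathrm{Gr}_p(U^\perp)$. Let $\phi:\mathcal B\to Q_0$ be the resulting map. It is induced by $1-\Pi^U$, so by (9) its differential changes lengths by at most $1\%$. The dimensions agree, so $\phi$ is a local diffeomorphism.

**Step 4: $\mathcal B=Q$.** Otherwise there is a minimizing geodesic $x(s)$ from $x_0$ of length $4\sqrt p$. Let $A(s)$ be its horizontal lift and put $Z(s)=(1-\Pi^U)A(s)$.

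Choose $\Theta\in\mathrm{St}$ with columns in $U^\perp$ and with $\Theta^*Z(s)=0$ at $\lfloor\sqrt q\rfloor$ equally spaced values of $s$. This is possible because $\dim_{\mathbb K}U^\perp\ge n/2$. Then $|\Theta^*Z(s)|\lesssim q^{-1/2}$ for all $s$.

The matrices $\cos u\,Z(s)+\sin u\,\Theta$, for $0\le u\le\pi/2$, are within $\lesssim\zeta$ of $\mathrm{St}$. For each $s$, their spans form a path in $Q_0$ of length at most $1.6\sqrt p$, from $\phi(x(s))$ to $\operatorname{span}\Theta$. This path lifts through $\phi$ to a path from $x(s)$ of length at most $1.7\sqrt p$, which stays in $\mathcal B$.

The endpoints of the lifts depend continuously on $s$ and lie in a discrete fibre of $\phi$, so they coincide. This gives $4\sqrt p\le3.4\sqrt p$, a contradiction.

Thus $\phi:Q\to Q_0$ is a covering. Since $Q_0$ is simply connected, $\phi$ is a diffeomorphism. So $Q$ is embedded as the graph of a section of $\mathcal O\to Q_0$, and scaling the section to zero is the required isotopy. This proves Theorem B. ∎

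## 4. Proof of Theorem C

### 4.1. A common matrix model

Each of the seven spaces has tangent space
$$\mathfrak p\subset\mathfrak p^+=\{X\in\mathbb K^{n\times n}:X^\dagger=\pm X\},$$
where $\dagger$ is the transpose or the conjugate transpose. Condition (∗) is scale invariant. We use the metric $\operatorname{Re}\operatorname{tr}X^*Y$, for which
$$R(X,Y,Z,W)=\langle[X,Y],[Z,W]\rangle,\qquad[X,Y]:=XY^*-YX^*.$$
In particular $|[X,Y]|\le2|X||Y|$.

| $P$ | $\mathbb K$ | $\mathfrak p$ | $\rho$ | $d$ |
|---|---|---|---|---|
| $SU(n)/SO(n)$ | $\mathbb R$ | $X^T=X$, traceless | $n$ | $n-1$ |
| $SU(n)$ | $\mathbb C$ | $X^*=X$, traceless | $2n$ | $2n-2$ |
| $SU(2n)/Sp(n)$ | $\mathbb H$ | $X^*=X$, traceless | $4n$ | $4n-4$ |
| $Sp(n)/U(n)$ | $\mathbb C$ | $X^T=X$ | $2n+2$ | $2n-1$ |
| $Sp(n)$ | $\mathbb H$ | $X^*=-X$ | $4n+4$ | $4n-2$ |
| $Spin(n)$ | $\mathbb R$ | $X^T=-X$ | $n-2$ | $2n-4$ |
| $SO(2n)/U(n)$ | $\mathbb C$ | $X^T=-X$ | $2n-2$ | $4n-7$ |

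Put $\mu=\beta n$. Then $\rho=\mu+O(1)$ and $N=\mu n/2+O(n)$. Call the last two rows the *skew cases*. The range in Theorem C is $c\le d/2-4$ in the skew cases and $c\le d-0.44n$ in the others.

If $v$ is a unit vector and $R_v$ has rank $d$, then $\delta$ is at most the least positive eigenvalue of $R_v$. In the first five rows take $v$ proportional to $E_{11}-I/n$, $E_{11}$ or $iE_{11}$, as appropriate. In the skew cases take $v=(E_{12}-E_{21})/\sqrt2$. This gives
$$\delta\le\frac n{n-1}\ \text{ in all cases},\qquad\delta\le\frac12\ \text{ in the skew cases}.\tag{10}$$

Let $\mathfrak k\subset\mathfrak u(n,\mathbb K)$ be the span of all brackets. For $A\in\mathfrak k$ put $\hat AX=AX+XA^\dagger$. Then $\hat A$ is skew-symmetric on $\mathfrak p$, and $\langle\hat AY,X\rangle=\langle A,[X,Y]\rangle$. The trace formulas for adjoint representations and for symmetric and exterior squares give
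$$|\hat A|^2\ge(\mu-4)|A|^2.\tag{11}$$
Indeed, in the order of the table, the best constants are $n+2$, $2n$, $4n-4$, $2n+4$, $4n+4$, $n-2$ and $2n-4$.

The maps $X\mapsto gXg^\dagger$, with $g$ unitary, preserve all this structure. We write $\mathfrak p^+=\bigoplus_{i\le j}\mathfrak p_{ij}$ according to matrix positions. Then $\dim\mathfrak p_{ij}=\beta$ for $i<j$, and $\dim\mathfrak p_{ii}\le\beta$.

For a symmetric operator $S$ on $\mathfrak p$, with orthonormal eigenvectors $e_i$ and eigenvalues $\lambda_i$, define
$$M_S=\sum_i\lambda_ie_ie_i^*,\qquad\mathcal R(S)=\sum_{i,j}\lambda_i\lambda_j|[e_i,e_j]|^2.$$

**Lemma 7.** *There are quadratic forms $\Xi_1,\Xi_2$ of Hilbert–Schmidt norm $O(|S|)$ such that*
$$\sum_i\lambda_i|[e_i,X]|^2=2\langle M_S,XX^*\rangle+\Xi_1(X),\qquad\sum_i\lambda_i|\hat Ae_i|^2=2\langle M_S,AA^*\rangle+\Xi_2(A).\tag{12}$$
*Moreover,*
$$\mathcal R(S)=2|M_S|^2+O(|S|^2)\le\Big(\frac\mu2+O(1)\Big)|S|^2+\frac2n(\operatorname{tr}S)^2.\tag{13}$$

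*Proof.* Expanding the squares gives (12), with
$$\Xi_1(X)=-2\sum_i\lambda_i\langle e_iX^*,Xe_i^*\rangle,\qquad\Xi_2(A)=2\sum_i\lambda_i\langle Ae_i,e_iA^\dagger\rangle.$$
Regard $S=\sum\lambda_ie_i\otimes e_i$ as an array of real $\beta\times\beta$ blocks with four matrix indices. The coefficient arrays of $\Xi_1$ and $\Xi_2$ are obtained by permuting these four indices and applying a fixed linear map to each block. This gives the norm bounds. Pairing the first identity of (12) with $S$ gives the equality in (13).

Let $h$ be the traceless part of $M_S$, which we may assume is diagonal. Then $|h|^2$ is the inner product of $S$ with the form $X\mapsto\langle h,XX^*\rangle$. This form has eigenvalue $(h_i+h_j)/2$ on $\mathfrak p_{ij}$, so its squared norm is at most $(\mu/4+O(1))|h|^2$. Hence $|h|^2\le(\mu/4+O(1))|S|^2$. Finally, $|M_S|^2=|h|^2+(\operatorname{tr}S)^2/n$. ∎

### 4.2. The failure of curvature invariance

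Let $\mathfrak p=T\oplus\nu$ be an orthogonal splitting with $1\le c=\dim\nu\le d$. Let $\tau$ and $\Pi$ be the projections, and let $(e_i)$ and $(\nu_a)$ be orthonormal bases of $T$ and $\nu$. Put
$$E=\sum_{i,j,l,a}R(e_i,e_j,e_l,\nu_a)^2,\qquad M=M_\Pi,\qquad K=\sum_aR_{\nu_a}.$$
Define nonnegative quadratic forms on $\mathfrak k$, which we identify with symmetric operators:
$$G_0(A)=|\hat A\Pi|^2,\qquad G_1(A)=|\tau\hat A\Pi|^2,\qquad G_2(A)=|\tau\hat A\tau|^2.$$

**Lemma 8.** *We have $E\ge c\mu^2-4\mu|M|^2-O(cn)$ and $4|M|^2\le c^2+O(c)$.*

*Proof.* We may assume $M=\operatorname{diag}(m_i)$, where $m_i\ge0$ and $\sum m_i=c$.

By the definitions, $E=\operatorname{tr}(G_2G_1)$, $G_1\le G_0$ and $\operatorname{tr}G_1=c\rho-\mathcal R(\Pi)$. By (11), $G_2\ge\mu-4-2G_0$. Hence
$$E\ge(\mu-4)\big(c\rho-\mathcal R(\Pi)\big)-2|G_0|^2.$$
On $\mathfrak u(n,\mathbb K)$, the form $2\langle M,AA^*\rangle$ has eigenvalues $m_i+m_j$ for $i\le j$, each with multiplicity at most $\beta$. Its squared norm is thus at most $\mu|M|^2+O(c^2)$. Since $|M|\le c=O(n)$, (12) gives $|G_0|^2\le\mu|M|^2+O(cn)$. By (13), $\mathcal R(\Pi)=2|M|^2+O(c)$. This proves the first inequality.

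Let $w_{ij}=w_{ji}\in[0,\beta]$ be the trace of $\Pi$ on $\mathfrak p_{ij}$. Regard the $w_{ij}$ with $i\ne j$ as edge weights on a complete graph, with degrees $D_i=\sum_{j\ne i}w_{ij}$. Then $2m_i=D_i+2w_{ii}$, so $4|M|^2=\sum D_i^2+O(c)$. Counting ordered pairs of edges $e,e'$ by their common vertices gives
$$4|M|^2\le c^2-\sum_{e\cap e'=\emptyset}w_ew_{e'}+O(c).\tag{14}$$
This proves the second inequality. ∎

We apply this to the tangent and normal spaces of $Q$. Let $H$ be the trace of the second fundamental form, and at each point put $s=\max_v|S_v|$.

**Lemma 9.** *At some point of $Q$,*
$$E\le c\big(\mu+O(1)+4\|G_1\|+2\|K\|\big)s^2+4c\sqrt\rho\,|H|s+\frac4n|H|^2.$$

*Proof.* Write $S_a=S_{\nu_a}$ and $h^a_{jl}=\langle S_ae_j,e_l\rangle$. The Codazzi equation reads
$$\nabla_ih^a_{jl}-\nabla_jh^a_{il}=C^a_{ijl}:=R(e_i,e_j,\nu_a,e_l).$$
Integration by parts gives $\frac12\int_QE=-\int_Q\sum h^a_{jl}\nabla_iC^a_{ijl}$. Since $R$ is parallel,
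$$\sum_i\nabla_iC^a_{ijl}=R(H,e_j,\nu_a,e_l)-\sum_iR(e_i,e_j,S_ae_i,e_l)+\sum_b\big(R(S_be_j,\nu_b,\nu_a,e_l)+R(S_be_l,e_j,\nu_a,\nu_b)\big).$$
Apply the Bianchi identity to the last term. We find that $\frac12\int_QE$ is the integral of
$$\sum_a\mathcal R(S_a)-\sum_{a,j}R(H,e_j,\nu_a,S_ae_j)+2\sum_j\Big|\sum_a[S_ae_j,\nu_a]\Big|^2-\sum_{j,a,b}\big\langle[S_ae_j,\nu_b],[S_be_j,\nu_a]\big\rangle.$$
At some point, $E/2$ is at most this expression. We bound its four terms.

- The first is bounded by (13), using $\sum_a(\operatorname{tr}S_a)^2=|H|^2$.
- The form $R(H,\cdot,\nu_a,\cdot)$ has Hilbert–Schmidt norm at most $2|H|\sqrt\rho$. So the second is at most $2c\sqrt\rho\,|H|s$.
- For tangent vectors $x_a$, the identity $\langle A,\sum[x_a,\nu_a]\rangle=\sum\langle\tau\hat A\nu_a,x_a\rangle$ gives $|\sum[x_a,\nu_a]|^2\le\|G_1\|\sum|x_a|^2$. So the third is at most $2\|G_1\|cs^2$.
- By Cauchy–Schwarz, the fourth is at most $\sum_{j,a,b}|[S_ae_j,\nu_b]|^2\le\|K\|cs^2$. ∎

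### 4.3. The contradiction

Suppose Theorem C fails along a sequence $n\to\infty$ in one of the seven families. Then $m=d-c\ge0.44n$ for large $n$. Lemma 1 gives $r=O(\sqrt n)$, so $\omega=(1+o(1))\delta r$. It also gives $r\|S_v\|\le1$. By Lemma 2, $|H|=O(r)$ and
$$s^2\le(1+o(1))\max\Big\{\frac{N\delta^2r^2}{m^2},\,2\delta\Big\}+O(r^2/n).\tag{15}$$
In particular $s=O(1+r)$. From now on we work at the point given by Lemma 9, where
$$E/c\le\big(\mu+4\|G_1\|+2\|K\|\big)s^2+O\big(\sqrt n\,(1+r^2)\big).\tag{16}$$
After passing to a subsequence, either $r\to\infty$ or $r$ is bounded.

**Case 1: $r\to\infty$.** By Lemma 1, both $\|G_1\|$ and $\|K\|$ are at most $c\pi^2/r^2=o(n)$. Hence $2|M|^2=\operatorname{tr}(\Pi K)+O(c)=o(cn)$. Lemma 8 and (16) give
$$s^2\ge(1-o(1))\mu.$$
By Lemma 1, an eigenvalue $\lambda$ of $S_v$ with unit eigenvector $X$ satisfies $\lambda^2\le|\lambda|/r\le r^{-2}-\frac13\sec(v,X)$. Summing gives $s^2\le N/r^2-\mu/3+o(n)$. Together with (15), this yields
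$$(1-o(1))\,\mu\le\frac{N\delta^2r^2}{m^2},\qquad(1-o(1))\,\frac43\mu\le\frac N{r^2}.$$
Multiply these inequalities, and use (10) and $N\sim\mu n/2$. The result is $m\le(\sqrt3/4+o(1))n$. This is a contradiction, since $\sqrt3/4<0.44$.

**Case 2: $r$ is bounded.** Now $s=O(1)$ and $\|G_1\|,\|K\|\le4c$, so (16) gives $E=O(cn)$. By Lemma 8,
$$c\mu-O(c)\le4|M|^2\le c^2+O(c).\tag{17}$$
Thus $c\ge\mu-O(1)$. In the first five families $d=\mu+O(1)$, so this contradicts $c\le d-0.44n$.

Only the skew cases remain. There $c=\mu-O(1)$ and $m=\mu+O(1)$. We locate the normal space and then derive incompatible bounds for $E$.

*The normal space.* There are no diagonal entries, so $\sum_ew_e=c$. By (14) and (17), $\sum_{e\cap e'=\emptyset}w_ew_{e'}=O(n)$. Hence for some edge, say $\{1,2\}$, the edges disjoint from it have total weight $O(1)$. So $D_1+D_2\ge c-O(1)$.

Counting the disjoint pairs $\{1,i\},\{2,j\}$ shows that $D_1D_2=O(n)$. After relabelling, $D_2=O(1)$ and $D_1=c-O(1)$.

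Let $\Pi_0$ be the projection onto $\mathfrak s=\bigoplus_{j>1}\mathfrak p_{1j}$, which has dimension $\beta(n-1)$. Since $\operatorname{tr}(\Pi\Pi_0)=D_1$,
$$|\Pi-\Pi_0|=O(1),\qquad m_1\le\mu/2,\qquad m_i=O(1)\ \text{ for }i>1.\tag{18}$$

*Upper bound for $E$.* A unit $X\in\mathfrak p$ has $(XX^*)_{11}\le1/2$. So (12) and (18) give $\|K\|\le\mu/2+o(n)$.

Write a unit $A\in\mathfrak k$ as $A'+A''$, where $A''=A_{11}E_{11}$. Then $(A'A'^*)_{11}\le1/2$, so in the same way $G_0(A')\le\mu/2+o(n)$. The operator $\hat A''$ preserves $\mathfrak s$, so $G_1(A'')=O(1)$ by (18). Hence $\|G_1\|\le\mu/2+o(n)$.

By (18), some unit normal $v$ is within $o(1)$ of a unit vector $v_0\in\mathfrak s$. The vector $v_0$ is unitarily equivalent to $(E_{12}-E_{21})/\sqrt2$. So $R_{v_0}\ge1/2$ on a subspace of dimension $d>c$, and this subspace meets $T$ nontrivially. The third inequality of Lemma 1 then gives $r^2\le6+o(1)$.

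Since $\delta\le1/2$, we have $N\delta^2r^2/m^2\le3/(4\beta)+o(1)$. So (15) gives $s^2\le1+o(1)$, and (16) gives
$$E\le(4+o(1))\mu^2.\tag{19}$$

*Lower bound for $E$.* The assumption $c\le d/2-4$ implies $\dim\mathfrak s-c\ge5$. Choose a $5$-dimensional subspace $Z\subset T\cap\mathfrak s$, and let $T'$ be its orthogonal complement in $T$. By (18), the projections onto $T'$ and $\mathfrak s^\perp$ differ by $O(1)$ in Hilbert–Schmidt norm.

Fix a unit $z\in Z$ and consider the trilinear form $\Phi=R(z,\cdot,\cdot,\cdot)$. By (11), $|\Phi|^2\ge(\mu-4)\rho$.

The matrix $\operatorname{diag}(-1,1,\dots,1)$ acts as $-1$ on $\mathfrak s$ and as $+1$ on $\mathfrak s^\perp$, and it preserves $R$. So a nonzero component of $\Phi$ has either one or three arguments in $\mathfrak s$. On $\mathfrak s\cong\mathbb K^{n-1}$, the tensor $R$ is a fixed multiple of the curvature tensor of $\mathbb KP^{n-1}$. The components with three arguments in $\mathfrak s$ therefore contribute $O(n)$ to $|\Phi|^2$. Those with one argument in $\mathfrak s$ and two in $\mathfrak s^\perp$ contribute at least $\mu^2-O(n)$.

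Inserting a unit vector into any one slot of $\Phi$ leaves a bilinear form of Hilbert–Schmidt norm at most $4\sqrt\rho$. For the last two slots this is the estimate used in Lemma 9, and for the first slot it follows from the Bianchi identity.

Consequently, replacing the projections onto $(\mathfrak s,\mathfrak s^\perp)$ by those onto $(\nu,T')$, one slot at a time, changes the norm of each block of $\Phi$ by $O(\sqrt n)$. With $x,y$ running over an orthonormal basis of $T'$, we obtain
$$\sum_{x,y,a}\big(R(z,\nu_a,x,y)^2+R(z,x,\nu_a,y)^2+R(z,x,y,\nu_a)^2\big)\ge(1-o(1))\mu^2.$$
By the symmetries of $R$, these are exactly the terms of $E$ in which one tangent argument is $z$ and the other two lie in $T'$. Summing over an orthonormal basis of $Z$ gives
$$E\ge(5-o(1))\mu^2.$$
This contradicts (19) and proves Theorem C. ∎
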